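# Integral modular categories of rank at most 21

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the integral modular categories of rank at most 21; the previous bound was 14. The non-pointed ones form eleven explicit families. In particular, 22 is the least rank of a nontrivial perfect integral modular category. We also prove, in every rank, that a prime dividing the dimension is at most the rank. No computer calculation is used.

## 1. Introduction

We work over $\mathbb C$ and give integral modular categories their positive spherical structure. The *type* of a category lists the dimensions of its simple objects, with exponents for multiplicities. A category is *perfect* if the unit is its only invertible object. It is *simple* if it has no nontrivial proper fusion subcategory.

**Previous results.** Bruillard and Rowell [BR] treated rank at most 6. Alekseyev, Bruns, Palcoux and Petrov [ABPP] classified the modular data through rank 13; see also [NRW] through rank 12. The best previous result is due to Dong and Palcoux [DP], who completed rank 14, and rank 25 in odd dimension. At rank 15 they leave 295 candidate types, of which 250 are perfect. These classifications are computer-assisted. The numerical catalogue [At] covers ranks through 22 but is not certified to be exhaustive.

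Let $(A,Q)$ be a metric group and $\mathcal C(A,Q)$ its pointed modular category. We call $\mathcal C$ a *$G$-gauging of $A$* if it is the equivariantization of a $G$-crossed braided extension of $\mathcal C(A,Q)$. Below, $\mathbb F_{\ell^2}$ is the anisotropic plane over $\mathbb F_\ell$, on which a cyclic $G$ acts faithfully by elements of norm one.

**Theorem A.** *Every non-pointed integral modular category of rank at most 21 is braided equivalent to a category in the following table. Every row occurs.*

| Rank | Dimension | Type | Category |
|---|---|---|---|
| 8 | 36 | $1^2\,2^4\,3^2$ | $\mathbb Z/2$-gauging of $A$ of order 9, acting by $-1$ |
| 10 | 36 | $1^3\,2^6\,3$ | $\mathbb Z/3$-gauging of $\mathbb F_4$ |
| 11 | 32 | $1^4\,2^7$ | $\mathbb Z/2$-gauging of $\mathbb Z/8$, acting by $-1$ |
| 14 | 144 | $1^3\,3^5\,4^6$ | $\mathcal Z(\mathrm{Vec}_{A_4}^\varphi)$ |
| 16 | 72 | $1^4\,2^8\,3^4$ | $\mathbb Z/2$-gauging of $A$ of order 18, acting by $-1$ |
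| 16 | 100 | $1^2\,2^{12}\,5^2$ | $\mathbb Z/2$-gauging of $A$ of order 25, acting by $-1$ |
| 17 | 225 | $1^3\,3^8\,5^6$ | $\mathbb Z/3$-gauging of $\mathbb F_{25}$ |
| 18 | 144 | $1^4\,3^{12}\,4^2$ | $\mathbb Z/4$-gauging of $\mathbb F_9$ |
| 20 | 72 | $1^6\,2^{12}\,3^2$ | $\mathbb Z/3$-gauging of $\mathbb F_4\oplus\mathbb Z/2$ |
| 21 | 288 | $1^3\,2^3\,3\,4^{12}\,6^2$ | $A_4$-gauging of $\mathbb Z/2$ with the nonzero class in $H^2(A_4,\mathbb Z/2)$ |
| 21 | 576 | $1^2\,2\,3^6\,6^9\,8^3$ | $\mathcal Z(\mathrm{Vec}_{S_4}^\varphi)$ |

What is new is the completeness of this list in ranks 15 to 21, previously known only in odd dimension. In particular:

* All integral modular categories of rank 15 or 19 are pointed.
* The least rank of a nontrivial perfect integral modular category is 22, attained by $\mathcal Z(\mathrm{Vec}_{A_5})$. In [ABPP] this is obtained only conditionally.
* The least rank of a non-solvable one is also 22, since the dimensions in the table have at most two prime factors.

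For a fixed action, the gaugings are indexed by torsors over $H^2(G,A)$ and $H^3(G,\mathbb C^\times)$ [ENO1]. Each row is thus an explicit finite family, which determines its modular data. We do not decide which members of a row are equivalent.

**Theorem B.** *Every prime dividing the dimension of an integral modular category is at most its rank.*

This was conjectured in [ABPP] and verified there through rank 21.

The main tools are a block theory for modular categories (§3) and a twisted Frobenius–Schur formula (§5). They are modelled on the theorems of Brauer, Nesbitt and Osima on blocks, and on Burnside's theorems on fixed-point-free automorphisms. The use of Egyptian fractions comes from [BR, ABPP], and Galois averaging along a column of $S$ appears in [DP]. The study of rotation operators modulo a prime goes back to the proofs of Cauchy's theorem; see [BNRW].

## 2. Notation and quoted facts

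Let $\mathcal C$ be integral modular of rank $r$ and dimension $D^2$, with dimensions $d_X$ and twists $\theta_X$. Let $V$ have orthonormal basis $(e_X)$ indexed by the simple objects. Put
$$s=S/D,\qquad T=\operatorname{diag}(\theta_X),\qquad \chi_X(Y)=S_{XY}/d_X,\qquad c_X=D^2/d_X^2 .$$

The following is standard [EGNO]. The $\chi_X$ are the characters of the Grothendieck ring $K(\mathcal C)$. Their values are cyclotomic integers, $\overline{\chi_X}=\chi_{X^*}$, and $\sum_Z\chi_X(Z)\overline{\chi_Y(Z)}=\delta_{XY}c_X$. The *codegrees* $c_X$ are integers in the square class of $D^2$, and $\sum_X1/c_X=1$. If $N_W$ is the fusion matrix of $W$, then $\Lambda_W:=sN_Ws^{-1}=\operatorname{diag}(\chi_X(W))$.

We have $sTs=\xi T^{-1}sT^{-1}$ for a root of unity $\xi$. Together with orthogonality this gives, for $X\ne1$,
$$\sum_Y\chi_X(Y)d_Y=0,\tag{1}$$
$$\sum_Y\chi_X(Y)\theta_Yd_Y=\xi\theta_X^{-1}D,\tag{2}$$
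$$\sum_Y|\chi_X(Y)|^2\theta_Y=\xi\theta_X^{-2}\sqrt{c_X}\;\overline{\chi_X(X)}.\tag{3}$$
The *support* of $X$ is the set of simple $Y$ with $\chi_X(Y)\ne0$.

**(F1) Galois symmetry and congruence** [NS; DLN, Theorem II]. The group $\operatorname{Gal}(\mathbb Q^{ab}/\mathbb Q)=\prod_pI_p$, where $I_p=\mathbb Z_p^\times$, permutes the simple objects. It fixes $1$, preserves dimensions, and satisfies
$$\sigma(\chi_X(Y))=\chi_{\sigma X}(Y)=\chi_X(\sigma Y),\qquad \theta_{\sigma X}=\sigma^2(\theta_X).$$
If $\gamma^3=\xi^{-1}$, then $(s,\gamma T)$ defines a representation of $SL_2(\mathbb Z/n)$, where $n$ is the order of $\gamma T$. Since $1$ is fixed, $\sigma^2\gamma=\gamma$ for all $\sigma$, so we may choose $\gamma^8=1$.

Thus the groups $\Gamma_p=SL_2(\mathbb Z_p)$ act on $V$ and commute with one another. Write $s=\prod s_p$ accordingly, and let $T_p$ be the $p$-part of $T$. The two standard unipotent generators of $\Gamma_p$ act by $T_p$ and $sT_ps^{-1}$, up to a scalar when $p=2$. The diagonal torus of $\Gamma_p$ acts by the permutations $\sigma\in I_p$, multiplied by $\varepsilon(\sigma)=\sigma(D)/D$.

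One-dimensional characters of $\Gamma_p$ are trivial on the torus for odd $p$, and on $\operatorname{diag}(5,1/5)$ for $p=2$. Hence
$$\text{if }v_p(D^2)\text{ is odd, then }\varepsilon|_{I_p}\text{ does not extend to a character of }\Gamma_p.\tag{4}$$
By Cauchy's theorem [BNRW], $T_p\neq1$ if and only if $p\mid D^2$.

**(F2) Rotations** [NS, §§2, 5], applied to $\mathcal Z(\mathcal C)=\mathcal C\boxtimes\mathcal C^{rev}$. Let $Y,Z$ be simple, $W$ any object, and $m\ge1$. The rotation operator $E$ on $\operatorname{Hom}(Y\otimes Z^*,W^{\otimes m})$ satisfies $E^m=\theta_Z/\theta_Y$. The traces of its powers lie in a cyclotomic field depending only on $\mathcal C$. For $Z=1$,
$$\operatorname{tr}E=(L\Lambda_WL^{-1})_{Y1},\qquad L=sT^ms^{-1}.$$
Other conventions replace objects by their duals, which does not affect our arguments.

**(F3)** If $d_Y,d_Z$ are coprime and $S_{YZ}\ne0$, then $Y$ centralizes $Z\otimes Z^*$ [ENO2, Lemma 7.1]. If $\mathcal C$ is perfect and nontrivial, then $D^2$ has at least three prime factors [ENO2, Theorem 1.6 and Proposition 4.5]. If $\mathcal C$ has $a$ invertible objects, its universal grading has $a$ components, each of dimension $D^2/a$ [EGNO].

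**(F4) Gauging** [DGNO, §4; BN]. If $\operatorname{Rep}G\subset\mathcal C$ is Tannakian, then $\mathcal C$ is the equivariantization of a faithfully graded $G$-crossed braided category $\bigoplus_h\mathcal B_h$. Here $\mathcal B=\mathcal B_1$ is integral modular of dimension $D^2/|G|^2$. If $\mathcal B=\mathrm{Vec}$, then $\mathcal C\simeq\mathcal Z(\mathrm{Vec}_G^\varphi)$.

The simple objects of $\mathcal C$ over the orbit of a simple object $M$ correspond to the irreducible projective representations of its stabilizer, for a cocycle attached to $M$. The equivariantization of a $G$-stable Tannakian subcategory of $\mathcal B$ is Tannakian.

**(F5)** If $\sum_{i=1}^k n_i^{-2}$ is an integer and $k\le7$, then after deleting the terms $n_i=1$ the list is empty or one of
$$(2,2,2,2),\qquad(2,2,2,3,3,6),\qquad(2,2,2,4,4,4,4).$$
Indeed, a nonempty remaining sum is at most $7/4$, so it equals 1. The enumeration is then elementary; see [ABPP, §1].

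## 3. Blocks

For each prime $p$, fix a prime $\mathfrak p$ of the algebraic integers above it. Put $X$ and $Y$ in the same *$p$-block* if $\chi_X\equiv\chi_Y\pmod{\mathfrak p}$. The *principal* block is the block of $1$. Blocks are stable under the inertia group $I_p$. Write $V_B$ for the span of the $e_X$ with $X\in B$.

**Theorem 3.1.** *For every $p$-block $B$, the space $V_B$ is $\Gamma_p$-stable.*

*Proof.* Suppose $p$ divides the order of $\theta_Z/\theta_Y$, and take $m=p^k$ in (F2). Every eigenvalue of $E$ is a root of unity of order divisible by $p^{k+1}$, so its degree over $\mathbb Q$ is divisible by $p^k$. The characteristic polynomial of $E$ has coefficients in a fixed number field. Its degree $(N_W^{p^k})_{YZ}$ is therefore divisible by $p^{k-k_0}$, with $k_0$ independent of $k$.

Hence $[N_W^{p^k},T_p]\to0$ in the $\mathfrak p$-adic topology. Conjugating by $s$ gives, for all $X,Y,W$,
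$$\big(\chi_X(W)^{p^k}-\chi_Y(W)^{p^k}\big)\,(sT_ps^{-1})_{XY}\longrightarrow0 .$$
If $X$ and $Y$ lie in different blocks, we can choose $W$ so that the first factor is a $\mathfrak p$-adic unit for every $k$. Then $(sT_ps^{-1})_{XY}=0$. So both generators of $\Gamma_p$ preserve $V_B$. ∎

**Corollary 3.2.**

(a) *If $p\nmid c_X$, then $X$ and all objects in its support have twists of order prime to $p$. If $p$ is also odd, $\Gamma_p$ fixes $e_X$.*

(b) *If $X\ne1$ and $c_X$ is a power of $p$, then $X$ and its support lie in the principal $p$-block. These objects have twists of $p$-power order and codegrees divisible by $p$. The values of $\chi_X$ lie in $\mathbb Q(\zeta_{p^\infty})$.*

*Proof.* (a) If $Y\ne X$ is in the block of $X$, then $0=\sum_Z\chi_Y(Z)\chi_X(Z^*)\equiv c_X\pmod{\mathfrak p}$. So $\{X\}$ is a block, and $e_X$ is a $\Gamma_p$-eigenvector. Then $se_X$ is an eigenvector for the same character. Its coordinate at $1$ is nonzero, so $T_p$ fixes both vectors. For odd $p$, the conjugates of $T_p$ generate the image of $\Gamma_p$, so the character is trivial.

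(b) Each $s_\ell$ with $\ell\ne p$ acts on $e_X$ by a scalar. So $se_X\in V_B$, where $B$ is the $p$-block of $X$, and in particular $1\in B$. The other claims follow from (a) and its proof, since each $I_\ell$ with $\ell\ne p$ fixes the block $\{X\}$. ∎

For a set $O$ of simple objects put $\mu(O)=\sum_{Y\in O}1/c_Y$.

**Lemma 3.3.** *Suppose a $p$-block $B$ contains $X$ with $v_p(c_X)=1$. Then $B$ consists of two $I_p$-orbits $O_0,O_1$. The operator $T_p$ is trivial on $O_0$ and nontrivial on $O_1$, and $\mu(O_1)=(p-1)\mu(O_0)$.*

*Proof.* Let $R$ be the ring of integers of a sufficiently large unramified extension of $\mathbb Q_p$. Let $\mathcal A$ be the local factor of $K(\mathcal C)\otimes R$ belonging to $B$. Then $\mathcal A[1/p]$ is a product of fields, one for each $I_p$-orbit in $B$. The form $\sum_{Y\in B}\chi_Y(xy)/c_Y$ is the coefficient of $1$ in $xy$, so it is unimodular on $\mathcal A$.

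Suppose there is more than one orbit. Write $\mathcal A[1/p]=L_1\times L_2$, where $L_1$ is the field of $X$. Let $\mathcal A_i$ be the projection of $\mathcal A$ to $L_i$, and let $J_i=\mathcal A\cap L_i$. Then $J_i$ is the dual lattice of $\mathcal A_i$. Also $\mathcal A_1/J_1\cong\mathcal A_2/J_2$, and this ring is nonzero because $\mathcal A$ is local.

Let $e$ be the ramification index of $L_1$ and $\mathfrak d$ its different. Since $\mathfrak d$ has valuation at least $e-1$, the lattice $J_1\supseteq c_X\mathfrak d^{-1}$ contains the maximal ideal of the integers of $L_1$. So $\mathcal A_1/J_1$ is a field, and $J_2$ is the radical of $\mathcal A_2$.

A lattice and its dual have the same multiplier ring, so $\mathcal A_2$ is the multiplier ring of its radical. By the standard maximality criterion, $\mathcal A_2$ is a maximal order. It is local, so $L_2$ is a field. Thus $B$ has at most two orbits.

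Let $w$ be the projection of $se_1$ to $V_B$, normalized to length one. Its coordinates are proportional to $c_Y^{-1/2}$. By Theorem 3.1, $v=s_p^{-1}w$ is proportional to the projection of $\prod_{\ell\ne p}s_\ell\,e_1$. So $v$ is fixed by $T_p$ and by the permutations in $I_p$.

If $T_p$ were trivial on $V_B$, then $\Gamma_p$ would act on $V_B$ by a character, contradicting (4). So $B=O_0\cup O_1$ as stated, and $v$ is a multiple of $\sum_{Y\in O_0}e_Y$.

Put $a=\mu(O_0)/\mu(B)=|\langle w,v\rangle|^2$, and let $\eta$ be the mean of the entries of $T_p$ on $O_1$. Up to a root of unity, $s_p^{-1}T_ps_p=T_p^{-1}s_p^{-1}T_p^{-1}$. Taking the matrix coefficient at $v$ gives $|a+(1-a)\eta|^2=a$, that is,
$$a\,|1-\eta|^2=|\eta|^2 .$$
Now $\eta$ is the mean of $\zeta^{x^2}$ over units $x$, for some $\zeta\ne1$ of $p$-power order. It is nonzero, so $\zeta$ has order $p$ if $p$ is odd, and order dividing 8 if $p=2$.

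For odd $p$ we have $\eta=(\tau-1)/(p-1)$, where $\tau$ is a Gauss sum with $\tau\bar\tau=p$. Then $1-\eta=\tau\bar\eta$, so $a=1/p$.

For $p=2$ we have $\eta=\zeta$, and the rationality of $a$ leaves $a=1/2$ or $1/4$. The second value gives $\mu(O_1)/\mu(O_0)=3$. This is impossible, because the orbit sizes are powers of 2 and the codegrees lie in one square class. ∎

**Corollary 3.4.**

(a) *If the principal $p$-block contains $X$ with $v_p(c_X)=1$, then some invertible object has twist of order divisible by $p$.*

(b) *If some codegree $c_X>1$ is squarefree, then $\mathcal C$ is not perfect.*

*Proof.* (a) Here $O_0=\{1\}$, so $\sum_{Y\in O_1}d_Y^2=p-1$. By (F1), $|O_1|\ge(p-1)/2$. So $d_Y=1$ on $O_1$.

(b) Write $c_X=p_1\cdots p_k$ with $p_1<\dots<p_k$. The vector $se_X$ is proportional to $s_{p_k}\cdots s_{p_1}e_X$. So there is a chain $X=X_0,X_1,\dots,X_k=1$ with $X_{i-1}$ and $X_i$ in the same $p_i$-block.

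In Lemma 3.3, the ratio of the two codegrees is $(p-1)|O_0|/|O_1|$, which involves no prime larger than $p$. By induction, $v_{p_j}(c_{X_i})=1$ for $j>i$. Now apply (a) to $X_{k-1}$. ∎

**Lemma 3.5.** *Let $q$ be the squarefree part of $D^2$, with $\nu$ prime factors. Let $\Pi$ be a nonempty set of odd primes dividing $D^2$ but not $q$. Let $V^\Pi$ be the subspace fixed by all $\Gamma_\ell$ with $\ell\in\Pi$. Then $e_1\notin V^\Pi$ and*
$$\dim V^\Pi\le r-2^\nu\sum_{\ell\in\Pi}\ell .$$
*For each $\ell\in\Pi$, at least $\ell-1$ simple objects have twist of order divisible by $\ell$.*

*Proof.* Consider the irreducible constituents $\bigotimes_p\pi_p$ of the representation generated by $e_1$. Each $\pi_p$ contains a nonzero $T_p$-fixed vector on which the torus acts by $\varepsilon$. By (4), $\dim\pi_p\ge2$ for $p\mid q$.

Let $\ell\in\Pi$. No coordinate of $se_1$ vanishes, so by Cauchy's theorem some constituent has nontrivial $\pi_\ell$. If $T_\ell$ has an eigenvalue of order at least $\ell^2$ on $\pi_\ell$, conjugation by the torus gives at least $\ell(\ell-1)/2$ such eigenvalues. Otherwise $\pi_\ell$ is a nontrivial irreducible representation of $SL_2(\mathbb F_\ell)$ with a Borel-fixed vector, so it is the Steinberg representation. In both cases $T_\ell$ has at least $\ell-1$ nontrivial eigenvalues, and $\dim\pi_\ell\ge\ell$.

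Now add the dimensions of these constituents. If several primes share a constituent, use that their product is at least their sum. ∎

**Proof of Theorem B.** Integral modular categories of rank at most 2 are pointed, so let $p\ge5$ divide $D^2$. If $v_p(D^2)$ is even, apply Lemma 3.5. Otherwise suppose $r<p$. By (F1), $T_p$ has order $p$, so $\Gamma_p$ acts through $SL_2(\mathbb F_p)$.

The vector $e_1$ is a Borel eigenvector for the quadratic character. So $V$ contains a constituent $\pi$ of dimension $(p+1)/2$, whose $T_p$-fixed space is a line. Nontrivial representations have dimension at least $(p-1)/2$, so the complement of $\pi$ is trivial.

Both $e_1$ and $se_1$ are $\varepsilon$-eigenvectors of the torus, so both lie in $\pi$. The $T_p$-fixed part of $se_1$ is therefore a multiple of $e_1$. Thus $T_pe_Y\ne e_Y$ for all $Y\ne1$, and $V=\pi$. The $(p-1)/2$ nonunit objects then form one Galois orbit, of common dimension $d$. Since $d^2\mid D^2$, we get $d=1$ and $D^2=(p+1)/2$, a contradiction. ∎

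## 4. Simple categories

In this section $\mathcal C$ is simple and non-pointed, hence perfect. A *triple* is a set of three simple objects none of whose dimensions divides another.

**Lemma 4.1.** *A set of nonunit objects of a principal block whose dimensions have gcd 1 contains a triple. In particular, if $X\ne1$ has prime-power codegree, its support contains a triple.*

*Proof.* Suppose $Y,Z\ne1$ lie in the principal $p$-block and have coprime dimensions, say with $p\nmid d_Z$. Then $\chi_Y(Z)\equiv d_Z\not\equiv0$. By (F3), $Y$ centralizes $Z\otimes Z^*$, which generates $\mathcal C$. This contradicts modularity.

So a minimal subset with gcd 1 has at least three members. By minimality, none of their dimensions divides another. The last claim follows from (1) and Corollary 3.2(b). ∎

When $X$ is fixed, write $\chi=\chi_X$ and call $\sum_{Y\in O}|\chi(Y)|^2$ the *mass* of a set $O$. Suppose $c_X$ is a power of $p$ and $O$ is an $I_p$-orbit in the support. The mass of $O$ is the trace of a totally positive algebraic integer. So it is an integer at least $|O|$, with equality only if the values on $O$ are roots of unity.

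**Lemma 4.2.** *No codegree equals 4.*

*Proof.* If $c_X=4$, the support consists of $1$ and a triple, all with $|\chi|=1$. The codegrees of the triple are even squares, so its dimensions divide $D/2$. None of them equals $D/2$, so each is at most $D/4$. By (2), $D\le1+3D/4$. So $D\le4$, which is absurd. ∎

**Lemma 4.3.** *No codegree equals 9.*

*Proof.* Suppose $c_X=9$. For $Y$ in the support, $c_Y$ is a square divisible by 3, so $k_Y=d_X/d_Y$ is an integer. On a triple the $k_Y$ are pairwise non-dividing divisors of $k_1=d_X$. So they are at least 2, and $k_1\ge30$. Equations (1) and (2) become
$$\sum_Y\frac{\chi(Y)}{k_Y}=0,\qquad\sum_Y\frac{\chi(Y)\theta_Y}{k_Y}=3\xi\theta_X^{-1},\qquad\text{so that}\quad\sum_Y\frac{|\chi(Y)|}{k_Y}\ge3.\tag{5}$$
An $I_3$-orbit in the support has size 1, 2, 3 or 6. Its values lie in the subfield of $\mathbb Q(\zeta_9)$ of that degree. For degrees 3 and 6, traces of algebraic integers are divisible by 3.

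*Step 1: no orbit has mass at least 6.* Otherwise, since there is a triple, the support is $\{1,U,W\}\cup O$. Here $O$ has mass 6, the values at $U,W$ are $\pm1$, and $k_U,k_W,k_O$ are pairwise non-dividing. Note that $\sum_O|\chi|\le\sqrt{6|O|}\le6$.

If $k_O\ge3$, the last sum in (5) is at most $2+\frac12+\frac13+\frac1{30}<3$. So $k_O=2$, and $1,U,W$ contribute at most $\frac1{30}+\frac13+\frac15=\frac{17}{30}$. Then $\sum_O|\chi|>\sqrt{18}$, so $|O|=6$.

By (5), $|\sum_O\chi|\le17/15$. This trace is divisible by 3, so it vanishes. Hence $1\pm d_U\pm d_W=0$, contradicting Lemma 4.1.

*Step 2: the possible masses.* The values of $\chi$ are now $\pm1,\pm2$ on orbits of size 1, sixth roots of unity on orbits of size 2, and $\pm1$ on orbits of size 3. Since $\chi(Y)\equiv d_Y\pmod{\mathfrak p}$, all dimensions in the support are prime to 3.

If $3\mid d_X$, then every $k_Y\ge3$ and $k_1>3$, contradicting (5). So all $k_Y$ are prime to 3, and $\chi(X)\equiv d_X$ is nonzero.

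Twists of order greater than 3 occur only on orbits of size 3. On such an orbit $\chi$ is constant and the twists sum to zero. We call these orbits *exceptional*. They contribute nothing to (2) or (3).

Let $\omega=\zeta_3$. Let $a_j$ and $m_j$ be the sums of $\chi(Y)/k_Y$ and of $|\chi(Y)|^2$ over the objects of twist $\omega^j$. Then $a_j\in\mathbb Q$, $m_j\in\mathbb Z$, and
$$\sum_ja_j\omega^j=3\xi\theta_X^{-1},\qquad\sum_jm_j\omega^j=3\xi\theta_X^{-2}\,\overline{\chi(X)}.\tag{6}$$
Since $\xi^8=1$, we get $\xi=\pm1$ and $\theta_X=\omega^{-i}$ for some $i$. The two $a_j$ with $j\ne i$ have a common value $t$, and $a_i=t\pm3$.

Likewise two of the $m_j$ are equal, and the third differs from them by $3|\chi(X)|\in\{3,6\}$. So, up to order, $(m_j)$ is one of
$$(4,1,1),\quad(3,0,0),\quad(3,3,0),\quad(6,0,0),\quad(7,1,1),\quad(4,4,1),\quad(5,2,2).$$

*Step 3: excluding these patterns.* For $(4,1,1)$ there is one exceptional orbit $O$. The two classes of mass 1 have $|a_j|\le1$, so both have $a_j=t=\pm1/k$. By (5), $3t\pm3\pm3/k_O=0$, which forces $k=k_O=2$. So the class of mass 4 has $|a_j|\ge5/2$. But this class contains $1$ and two members of a triple with $k_Y\ge4$. Hence $|a_j|<2$, a contradiction.

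In every other pattern, some $a_j$ is zero or $\sum a_j=0$. So all $a_j$ are integers. Since $a_0\in\mathbb Z$, the nonunit objects of twist 1 in the support have dimensions with gcd 1. So they contain a triple, and $m_0\ge4$. This excludes $(3,0,0)$ and $(3,3,0)$.

For $(6,0,0)$ and $(7,1,1)$, the object $X$ has mass 4 and must have twist 1. It is not in the triple, since $k_X=1$. So $m_0\ge8$, a contradiction.

In the last two patterns, $(a_j)$ is a permutation of $\pm(2,-1,-1)$. The unit and the triple contribute at most $\frac1{30}+\frac12+\frac15+\frac17<1$ to $|a_0|$. This excludes $m_0=4$.

So $(m_0,m_1,m_2)=(5,2,2)$ and $|a_0|<2$, whence $i\ne0$. By (6), $\chi(X)$ is not real. So $X\ne X^*$, and orthogonality gives $\sum_Y\chi(Y)^2=0$.

The class of twist 1 consists of five objects in at least four orbits, so it contributes at least 2 to this sum. The class with $a_i=\pm2$ has values $\pm1$ and contributes 2. The third class contributes at least $-2$. The total is positive, a contradiction. ∎

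**Proposition 4.4.** *A simple non-pointed integral modular category has rank at least 22.*

*Proof.* Suppose $r\le21$, and let $q$ be the squarefree part of $D^2$. By (F3), $D^2$ has odd prime factors $\ell'<\ell$. By Corollary 3.4, each codegree is $qn^2$ with $n\ge2$. We show that $\sum1/c_X<1$, which is absurd.

If $q\ge6$, every codegree is at least 24. If $q=5$, at most 19 codegrees equal 20, and $c_1\ge180$. So the sum is at most $\frac{19}{20}+\frac1{45}+\frac1{180}<1$.

If $q=2$ or $3$, then $\dim V^{\{\ell\}}\le11$ by Lemma 3.5. For $\ell\nmid c_X$, this space contains both $e_X$ and $se_X$, and the latter has nonzero coordinate at $1$. So at most ten codegrees are prime to $\ell$. The others are at least $25q$. For $q=3$, the sum is at most $\frac{10}{12}+\frac{11}{75}<1$.

Now let $q\le2$ and put $V'=V^{\{\ell',\ell\}}$. Let $c$ be a power of 2, and let $\Omega$ be the set of objects of codegree $c$. We claim that
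$$2|\Omega|\ge c\quad\Longrightarrow\quad\dim V'\ge|\Omega|+2.\tag{7}$$
For $X\in\Omega$, the space $V'$ contains $e_X$ and $se_X$. So it contains $w=\sum_{Y\notin\Omega}\chi_X(Y)e_Y$, whose coordinate at $1$ equals 1. If $\dim V'\le|\Omega|+1$, then $w$ is independent of $X$.

The number $m=\|w\|^2$ is an integer by Galois symmetry, and $m\ge2$ because $e_1\notin V'$. Since $\langle se_X,w\rangle=m/\sqrt c$, Bessel's inequality gives $|\Omega|m\le c$. So $m=2$ and equality holds. Then $w$ lies in the span of the $se_X$, so it is orthogonal to $se_1$. This says that $1+\chi_X(Y)d_Y=0$ for a single $Y\neq1$ with $|\chi_X(Y)|=1$. That contradicts perfectness and proves (7).

If $q=2$, then $\dim V'\le5$. By (7), at most three codegrees equal 8. So the sum is at most $\frac38+\frac7{18}+\frac{11}{50}<1$.

If $q=1$, then $\dim V'\le13$, so at most eleven codegrees equal 16. By Lemmas 4.2 and 4.3 the others are at least 25. In particular, some $X$ has $c_X=16$.

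A triple in the support of $X$ has distinct even codegrees, so two of its members have codegrees at least 36 and at least 64. Next choose an odd prime factor of $D^2$ other than 5. By Lemma 3.5, two objects have twists of order divisible by this prime. By Corollary 3.2, they lie outside the support of $X$ and have codegrees at least 36. Finally $c_1\ge900$. So the sum is at most
$$\frac{11}{16}+\frac5{25}+\frac3{36}+\frac1{64}+\frac1{900}<1.\qquad∎$$

## 5. Tannakian subcategories

**Lemma 5.1.** *In (F4), at least $\operatorname{ord}(h)$ simple objects of $\mathcal C$ lie over the orbit of any simple $M\in\mathcal B_h$.*

*Proof.* The $\langle h\rangle$-equivariantization of $\bigoplus_j\mathcal B_{h^j}$ is the category of local modules over the algebra $\operatorname{Fun}(G/\langle h\rangle)$ in $\mathcal C$. Take a simple local module over $M$. Tensoring it with the characters of $\langle h\rangle$ gives $\operatorname{ord}(h)$ distinct twists. As objects of $\mathcal C$, these modules are sums of simple objects over the orbit of $M$, with those same twists. ∎

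Now let $b$ be a *boson*, that is, an invertible object of twist 1, of prime order $p$. It generates $\operatorname{Rep}\langle g\rangle$ with $g$ of order $p$. Let $\mathcal B$ be as in (F4), with rank $r_0$. Let $f$ be the number of $g$-fixed simple objects $Y$ of $\mathcal B$, and choose a simple object $\tilde Y$ of $\mathcal C$ over each, with $\tilde 1=1$. Monodromy with $b$ grades $\mathcal C$ by $\mathbb Z/p$.

**Lemma 5.2.** *We have $r=p^2f+(r_0-f)/p$. Each nonzero degree consists of $f$ free $\langle b\rangle$-orbits. For representatives $M$ of these orbits, the numbers*
$$\kappa_M:=c_M/p^2=\sum_{gY=Y}|\chi_M(\tilde Y)|^2$$
*are integers in the square class of $\dim\mathcal B$, and $\sum_M1/\kappa_M=1$. If $f\le4$, then every $\kappa_M$ equals $f$.*

*Proof.* The operators $\Lambda_b$ and $N_b$ commute. Let $V_{ij}$ be their joint eigenspace with eigenvalues $(\zeta_p^i,\zeta_p^j)$. Conjugation by $s$ sends $(N_b,\Lambda_b)$ to $(\Lambda_b,N_b^{-1})$. Conjugation by $T$ sends this pair to $(N_b\Lambda_b^{\pm1},\Lambda_b)$. So $SL_2(\mathbb Z)$ permutes the $V_{ij}$ through $SL_2(\mathbb F_p)$, transitively on $(i,j)\ne(0,0)$.

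We have $\dim V_{00}=f+(r_0-f)/p$. The space $V_{01}$ has the orthonormal basis $u_Y=p^{-1/2}\sum_k\zeta_p^{-k}e_{b^k\tilde Y}$. This gives the rank formula.

In nonzero degree, tensoring with $b$ changes twists, so it acts freely. The normalized orbit sums form a basis of $V_{i0}$. The unitary matrix of $s$ between $V_{i0}$ and the corresponding $V_{0j}$ has entries of modulus $|\chi_M(\tilde Y)|/\sqrt{\kappa_M}$. Its row and column norms give the two identities. The last claim follows from (F5). ∎

**Lemma 5.3.** *There are numbers $\alpha_Y\ge0$ with sum 1, indexed by the $g$-fixed simple objects of $\mathcal B$, with the following property. For every simple $X\in\mathcal B$, the number $p\sum_Y\alpha_Y\chi_Y(X)$ is a sum of $p\,n_X$ roots of unity, where*
$$n_X=\dim\operatorname{Hom}(1,X\otimes gX\otimes\dots\otimes g^{p-1}X).$$
*Moreover $\alpha_1=\big|\sum_M\theta_M^p/\kappa_M\big|^2$, where $M$ runs over the representatives in one nonzero degree.*

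*Proof.* Let $W\in\mathcal C$ be induced from $X$. Its image in $\mathcal B$ is $\bigoplus_ig^iX$. The space $H=\operatorname{Hom}_{\mathcal B}(1,(\bigoplus_ig^iX)^{\otimes p})$ carries commuting finite-order actions of $g$ and of the rotation $E$.

The operator $gE$ permutes the $p^p$ evident summands of $H$. It stabilizes exactly $p$ of them, each of dimension $n_X$. So $\operatorname{tr}(gE)$ is a sum of $pn_X$ roots of unity.

The eigenspaces of $g$ on $H$ are the spaces $\operatorname{Hom}_{\mathcal C}(b^k,W^{\otimes p})$, with eigenvalue $\zeta_p^k$ for a suitable choice of the generator $b$. The functor from the centralizer of $b$ to $\mathcal B$ is a ribbon functor, so $E$ restricts to the rotation of (F2).

Both $L=sT^ps^{-1}$ and $\Lambda_W$ preserve each $V_{ij}$. Therefore
$$\operatorname{tr}(gE)=\sum_k\zeta_p^k\,(L\Lambda_WL^{-1})_{b^k,1}=\langle\Lambda_WL^{-1}u_1,\,L^{-1}u_1\rangle .$$
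Since $\Lambda_Wu_Y=p\chi_Y(X)u_Y$, we may take $\alpha_Y=|\langle L^{-1}u_1,u_Y\rangle|^2$. The formula for $\alpha_1$ follows from the matrix entries in Lemma 5.2. ∎

**Proposition 5.4.** *If $r\le21$ and $(p,f)$ is $(2,1)$, $(3,1)$ or $(2,2)$, then $\mathcal B$ is pointed.*

*Proof.* **Case $(2,1)$.** Lemma 5.3 gives $d_X\le n_X\le1$.

**Case $(3,1)$.** Here $r_0\le37$. Lemma 5.3 gives $n_X\ge d_X$, so by comparing dimensions,
$$X\otimes gX\cong d_X\cdot(g^2X)^*.\tag{8}$$
Suppose $X$ is non-invertible of least dimension $d$. Computing the dimension of the endomorphism algebra of (8) gives
$$d^2=\sum_ZN_{X,X^*}^ZN_{gX,gX^*}^Z\le\sum_ZN_{X,X^*}^Z\,d_Z=d^2 .$$
So each constituent $Z$ of $X\otimes X^*$ occurs $d_Z$ times in $gX\otimes gX^*$. Hence $d_Z<d$, and $Z$ is invertible. The constituents form a $g$-stable group $H$ of order $d^2$, which stabilizes both $X$ and $gX$.

By (8), the double braiding on $X\otimes gX$ is a scalar, so the corresponding entry of $S$ is nonzero. As $H$ stabilizes $gX$, it must centralize $X$. As it also stabilizes $X$, it consists of bosons.

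The action of $g$ on $H\setminus\{1\}$ is free, so $d\ne3$. If $d\ge4$, Lemma 5.1 gives $r_0\ge|H|+2(|H|-1)\ge46$. So $d=2$ and $H\cong(\mathbb Z/2)^2$.

De-equivariantize by $H$. The image of $X$ has dimension 2 and a four-dimensional endomorphism algebra, so it is $x\oplus x$ with $x$ invertible. The cocycle attached to $x$ is therefore the nonzero class in $H^2((\mathbb Z/2)^2,\mathbb C^\times)=\mathbb Z/2$. The same holds for $gX$, with an invertible object $x'$. So $x\otimes x'$ has trivial cocycle, and $X\otimes gX$ is a sum of invertible objects. This contradicts (8).

**Case $(2,2)$.** Here $r_0\le28$ is even, and $\dim\mathcal B$ is twice a square. Let $1,Y$ be the fixed objects. The Galois action commutes with $g$, so it fixes $Y$, and $\chi_Y$ is integer-valued.

By Lemma 5.2, $c_M=8$ and $|\chi_M(\tilde Y)|=1$. By Corollary 3.2(b), $d_Y$ is odd and the $\theta_M$ have 2-power order. So $\alpha_1=(2+\zeta+\bar\zeta)/4$ with $\zeta$ of 2-power order. Hence $\alpha_1$ has a Galois conjugate $\alpha$ with $\alpha=0$ or $\alpha\ge\frac12$. Lemma 5.3 and orthogonality give
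$$|\alpha d_X+(1-\alpha)\chi_Y(X)|\le1\ \text{ for all }X,\qquad\alpha^2\dim\mathcal B+(1-\alpha)^2c_Y\le28,\tag{9}$$
where $c_Y$ is the codegree in $\mathcal B$.

If $Y$ is invertible, (9) shows that its centralizer is pointed. That centralizer has dimension $\frac12\dim\mathcal B$. So the universal components of $\mathcal B$ have dimension at most 2, and $\mathcal B$ is pointed.

Assume from now on that $d_Y\ge3$. The number $a$ of invertible objects of $\mathcal B$ is then odd, since $g$ pairs off the nontrivial ones. Their twists have odd order, so Corollary 3.4(a) gives $8\mid\dim\mathcal B$, and hence $8\mid c_Y$.

We claim that $d_Y=3$ and $\dim\mathcal B=72$. If $\alpha\ge\frac12$, this follows from $\dim\mathcal B\le112$.

If $\alpha=0$, then $c_Y=8$, and $\chi_Y=\pm1$ on a $g$-stable support of eight objects. By parity, the support consists of $1$, $Y$ and three pairs $\{X_j,gX_j\}$. Since $d_{X_j}$ divides $S_{X_jY}=\pm d_Y$, the ratio $k_j=d_Y/d_{X_j}$ is an odd integer. Put $\epsilon_j=\chi_Y(X_j)$ and $\theta_j=\theta_{X_j}$. Equations (1)–(3) read
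$$\frac1{d_Y}\pm1+2\sum_j\frac{\epsilon_j}{k_j}=0,$$
$$\frac1{d_Y}\pm\theta_Y+2\sum_j\frac{\epsilon_j\theta_j}{k_j}=2\eta(1+\sqrt{-1}),$$
$$1+\theta_Y+2\sum_j\theta_j=2\eta'(1+\sqrt{-1}).$$
Here $\eta,\eta'$ and all the twists are roots of unity of 2-power order. Expand in the power basis of a 2-power cyclotomic field.

The third equation shows that some $\theta_j$ is non-real and that at most one $\theta_j$ equals 1. If at most one $\theta_j$ is real, take the coefficient of 1 in the second equation. If exactly two are real, the second equation forces $k_j=1$ for the remaining index. In that case add the first equation to the coefficient of 1 in the second, and divide by 2, using that the denominators are odd.

Either way, $1/d_Y$ or some $1/d_Y\pm2/k_j$ is an integer. So $d_Y$ divides $1\pm2d_{X_j}$. Since $d_{X_j}\mid d_Y$, we get $d_{X_j}=1$ and $d_Y=3$. This proves the claim.

By (F3), $a>1$ and $72/a\ge d_Y^2$, so $a=3$. Each universal component has dimension 24 and contains 0, 1 or 3 invertible objects. The only possible types of a component are $2^6$ and $1^3\,2^3\,3$. So $r_0=19$, which is odd, a contradiction. ∎

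## 6. Proof of Theorem A

We use induction on the dimension. Let $\mathcal C$ be non-pointed with $r\le21$.

### 6.1. The category is not perfect

Suppose $\mathcal C$ is perfect. By Proposition 4.4, it has a nontrivial proper fusion subcategory. By induction that subcategory is degenerate. Its Müger center is $\operatorname{Rep}(G',z)$ for a nontrivial perfect group $G'$. Passing to a simple quotient, we get a Tannakian $\operatorname{Rep}G\subset\mathcal C$ with $G$ non-abelian simple.

By Lemma 5.1, summing over conjugacy classes,
$$r\ge1+\sum_{[h]\ne1}(\operatorname{ord}(h)+1).$$
Classes of three distinct prime orders contribute at least 13, so $G$ has at most six classes. Thus $G$ is $A_5$ or $PSL_2(7)$ [P]. The bound equals 20 and 29 respectively, so $G=A_5$.

If $\mathcal B=\mathrm{Vec}$, the simple object in the degree of an involution has stabilizer $(\mathbb Z/2)^2$. There are then one or four objects over it, hence four by Lemma 5.1. This gives $r\ge22$.

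Otherwise the nonunit simple objects of $\mathcal B$ form a single orbit, with exactly one object of $\mathcal C$ over it. Their common dimension $d$ satisfies $d^2\mid\dim\mathcal B$, so $d=1$. Their common twist $\theta$ satisfies $|1+(r_0-1)\theta|=\sqrt{r_0}$, so $r_0\le4$. The stabilizer is therefore $A_5$. As 60 is not a square, more than one object lies over the orbit, a contradiction.

### 6.2. Reduction to a boson

Suppose $\mathcal C$ has a nontrivial nondegenerate pointed subcategory $\mathcal P$. Then $\mathcal C=\mathcal P\boxtimes\mathcal P'$. By induction $\mathcal P'$ has rank 8 or 10, and $\mathcal P$ has rank 2. So $\mathcal C$ belongs to one of the rows of dimension 72.

Suppose there is no such subcategory and no boson of prime order. Then every invertible object of prime order has order 2 and twist $-1$. Two such objects would generate a nondegenerate subcategory, and so would an invertible object of order 4. So the only invertible objects are $1$ and a fermion $\psi$.

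The simple objects centralizing $\psi$ form $k$ pairs $\{Y,\psi Y\}$. Decompose $V$ under $\Lambda_\psi$ and $N_\psi$ as in Lemma 5.2. The spaces $V_{00}$, $V_{01}$ and $V_{10}=sV_{01}$ all have dimension $k$, so $k\le7$. Unitarity of $s$ on $V_{00}$ shows that the $k$ numbers $c_Y/4$ are integers whose reciprocals sum to 1.

Only one pair has dimension 1. By (F5), either $k=1$, or the pairs have dimensions $1,2,2,3,3,3$ and possibly one further dimension 6. If $k=1$, then $D^2=4$ and $\mathcal C$ is pointed.

Otherwise take $X$ of dimension 2 centralizing $\psi$. Then $X\otimes X^*=1\oplus Z$ with $Z$ simple of dimension 3. So $Z\otimes X=X\oplus X'\oplus X''$ with $X',X''\not\cong X$ of dimension 2. Each of $X'\otimes X^*$ and $X''\otimes X^*$ is $Z$ plus an invertible object, so $X'\cong X''\cong\psi X$. Then $Z$ occurs twice in $\psi X\otimes X^*$, which has dimension 4. This is impossible.

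So we may assume that $\mathcal C$ has a boson of prime order $p$. By Lemma 5.2, either $p=3$ and $f\le2$, or $p=2$ and $f\le5$. If $\mathcal B$ is pointed with $r_0=f$, then $r=D^2$ and $\mathcal C$ is pointed, so we omit that case. In every case below, the type of $\mathcal C$ is read off from Lemma 5.2.

### 6.3. Bosons of order three

**$f=1$.** By Proposition 5.4, $\mathcal B=\mathcal C(A,Q)$. The order of $A$ is a square, at most 37 and prime to 3, so it is 4, 16 or 25. Orders 4 and 25 give $\mathbb F_4$ and $\mathbb F_{25}$, the rows of rank 10 and 17.

For order 16, the $\mathbb Z[\omega]$-module $A$ is $\mathbb Z[\omega]/4$ or $\mathbb F_4^2$. Since $Q(x+gx)=Q(x)$, the bicharacter takes the value $Q(x)^{-1}$ at $(x,gx)$. So $Q^{\exp A}=1$.

In the first case, the unique invariant subgroup $2A$ of order 4 is isotropic. In the second, $Q=\pm1$ is constant on the nonzero elements of each of the five lines. The Gauss sum is $\pm4$, so exactly three lines are isotropic.

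Thus $\mathcal C$ has exactly one or three Tannakian subcategories of type $1^3\,3$. Each is $\operatorname{Rep}A_4$, so $\mathcal C\simeq\mathcal Z(\mathrm{Vec}_{A_4}^\varphi)$.

**$f=2$.** Now $r_0\le11$ and $\dim\mathcal B$ is twice a square. If $\mathcal B$ is pointed, then $|A|=8$ and $A=\mathbb Z/2\oplus\mathbb F_4$. This is the row of rank 20.

Otherwise $\mathcal B$ lies in the row of rank 11, by induction. Its four invertible objects are bosons, and $g$ permutes the three nontrivial ones cyclically. So $\mathcal C$ contains a Tannakian $\operatorname{Rep}A_4$ and has dimension 288. It is therefore an $A_4$-gauging of $\mathbb Z/2$. The class in $H^2(A_4,\mathbb Z/2)$ is nonzero, since $\mathcal C$ has only three invertible objects.

### 6.4. Bosons of order two

**$f=1$.** By Proposition 5.4, $\mathcal B=\mathcal C(A,Q)$, and $g=-1$. The order of $A$ is an odd square at most 35, so it is 9 or 25.

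**$f=2$.** Again $\mathcal B=\mathcal C(A,Q)$, now with $|A|=8$ or $18$. For order 18, $g$ is fixed-point-free on the odd part, so $g=-1$.

For order 8, the subgroup $(1-g)A$ has order 4 and is inverted by $g$. Its involutions are fixed, so it is cyclic. This is impossible in $(\mathbb Z/2)^3$ and in $\mathbb Z/4\oplus\mathbb Z/2$. So $A=\mathbb Z/8$, whose only nontrivial isometry is $-1$.

**$f=3$ or $5$.** For $f=3$, the rank $r_0\le21$ is odd and $\dim\mathcal B$ is three times a square. For $f=5$, the rank $r_0$ is 5 or 7, and by (F5) $\dim\mathcal B$ is two or five times a square. In both cases induction shows that $\mathcal B$ is pointed with $r_0=f$.

**$f=4$.** Here $r_0\le14$ is even and $\dim\mathcal B$ is a square. If $\mathcal B$ is pointed then $r_0=4$. So by induction $\mathcal B$ lies in the row of rank 8, 10 or 14.

Suppose $r_0=8$. Then $g$ fixes both invertible objects. It also fixes both objects of dimension 3, because their twists are opposite. So it moves all four objects of dimension 2. Hence $\mathcal C$ is a gauging of $A$ of order 9 by a group of order 4 acting freely on $A\setminus\{0\}$. Such a group is cyclic. The only metric group of order 9 with an isometry of order 4 is $\mathbb F_9$. This is the row of rank 18.

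Suppose $r_0=10$ or $14$. The three invertible objects of $\mathcal B$ are bosons and grade it by $\mathbb Z/3$. Each nonzero degree has three simple objects, with distinct twists. If $g$ fixed the invertible objects, it would fix these six objects too. So $g$ inverts the invertible objects and exchanges the two nonzero degrees. For $r_0=10$ this gives $f=2$, so $r_0=14$.

By §6.3, $\mathcal B$ has an odd number of Tannakian subcategories of type $1^3\,3$, so one of them is $g$-stable. Its equivariantization is Tannakian of type $1^2\,2\,3^2$, hence is $\operatorname{Rep}S_4$. As $D=24$, we obtain $\mathcal C\simeq\mathcal Z(\mathrm{Vec}_{S_4}^\varphi)$.

### 6.5. Existence

If $G$ is cyclic of order prime to $|A|$, the obstruction groups $H^3(G,A)$ and $H^4(G,\mathbb C^\times)$ vanish, so a gauging exists [ENO1]. If $G$ also acts freely on $A\setminus\{0\}$, each nontrivial degree has one simple object, of dimension $\sqrt{|A|}$. This realizes the rows of rank 8, 10, 17 and 18, and the row of dimension 100.

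Products with a pointed category of rank 2 realize the two rows of dimension 72. The category $SO(8)_2$ realizes rank 11 [ABPP]. The untwisted centers for $A_4$ and $S_4$ realize their rows. Finally, the module category of the tetrahedral orbifold $V_{L_2}^{A_4}$ is integral of rank 21 and dimension 288 [DJ]. ∎
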